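\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Fn}{Fn}
\newcommand{\rs}{\mathord{\restriction}}
\newcommand{\bv}[1]{[\![#1]\!]}

\title{The Moore-Mrowka problem and large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The continuum can be any prescribed cardinal of cofinality greater than
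$\aleph_1$ in a model where every compact space of countable tightness is
sequential. This answers a question of Dow and Shelah. No large cardinals
are used.
\end{abstract}

\maketitle

\section{Introduction}

A Moore-Mrowka space is a compact Hausdorff space of countable tightness
which fails to be sequential. Ostaszewski \cite{Ost} and Fedorchuk
\cite{Fed} built such spaces from $\diamondsuit$. Balogh \cite{Bal} showed
that PFA rules them out, Dow \cite{Dow} reached the same conclusion without
large cardinals, and Dow and Eisworth \cite{DE} reached it together with
CH. The continuum is at most $\aleph_2$ in each of these models. For every
regular $\kappa>\aleph_2$, Dow and Shelah \cite{DS} produced a model of
Martin's Axiom and $\mathfrak c=\kappa$ which has no S-spaces and no
separable Moore-Mrowka spaces of cardinality above $\mathfrak c$. They
asked \cite[Question 5.1]{DS} whether Moore-Mrowka spaces can be eliminated
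altogether when $\mathfrak c>\aleph_2$. Asper\'o and Golshani \cite{AG}
have since announced that many consequences of PFA about structures of size
$\aleph_1$ are compatible with a large continuum. The Moore-Mrowka statement
is not of that form, and we make no use of their work.

We answer the question of Dow and Shelah in Theorem \ref{main}. Over a model
of GCH, for every cardinal $\kappa$ of cofinality greater than $\aleph_1$,
there is a cardinal preserving extension in which $\mathfrak c=\kappa$ and
there are no Moore-Mrowka spaces. A separable sequential Hausdorff space has at most
$\mathfrak c$ points, so this strengthens the conclusion about compact
spaces in \cite{DS}. It does not subsume the S-space theorem of that paper.
Our model satisfies $\mathfrak b=\aleph_1$, so Martin's Axiom fails and
S-spaces exist, and we have not been able to combine the two results in one
model. About S-spaces we add only the routine observation that the theorem
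of \cite{DS} extends to the same range of $\kappa$ (Proposition
\ref{singular}).

Here is the plan of the proof. A countably closed preparation is followed by
a ccc iteration in which each iterand depends on only $\aleph_1$ earlier
coordinates. A Moore-Mrowka space in the final model reflects to a countably
compact space $Y$ in the extension given by $\aleph_1$ of the coordinates.
The difficulty is that $Y$ is dealt with only after many other coordinates
have been forced, and these may have destroyed its countable compactness. We
arrange that the other coordinates form what we call a tame poset, which
informally is one that adds only Cohen reals. A fresh generic
$\diamondsuit$-sequence then yields a decreasing sequence of closed subsets
of $Y$ that anticipates all the sets added by those coordinates (Lemma
\ref{guess}). With the help of a fresh generic cub, a ccc poset shoots a free
sequence through these closed sets (Lemma \ref{ccc}). This poset is again
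tame, because compact spaces of countable tightness have hereditarily
countable $\pi$-character (Lemma \ref{traces}), and so the iteration can
continue.

Several ingredients are borrowed. The sequence of closed sets descends from
Ostaszewski's construction and from the generic filter of
\cite[\S3]{DE}. The use of $\pi$-character to make free sequence forcing
iterable is due to Eisworth \cite{Eis} and to Dow and Eisworth \cite{DE}.
Our poset of finite conditions is a variant of those in \cite{Bal} and
\cite{DS}, and the method of proving the ccc with a generic cub and a tree of
finite sequences comes from \cite{ARS,Tod83,DS}. Iterations with partial
memory are due to Shelah and also appear in \cite{DS,AG}.

\section{Tame iterations}

All spaces are Hausdorff, stronger conditions are smaller, and $\chi$ is a
sufficiently large regular cardinal. We use the following standard facts
without comment. If $S$ is countably closed and $P$ is ccc, then $P$ remains
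ccc after forcing with $S$, and every countable set of ordinals in the
$S\times P$-extension has a $P$-name in the ground model. Every cub subset of
$\omega_1$ in a ccc extension contains a ground model cub. By a
\emph{countable $P$-name} we mean a countable subset of $\omega_1\times P$.
If $P$ is ccc, every countable subset of $\omega_1$ in the extension is the
value of such a name.

\begin{definition}
Let $\mathscr D$ be the poset of functions from countable ordinals into
$\omega_1$, ordered by extension. Let $\mathscr J$ be Jensen's poset of pairs
$(a,A)$, where $a\subset\omega_1\setminus\{0\}$ is countable and closed and
$A\subset\omega_1$ is a cub. Here $(b,B)\le(a,A)$ means that $b$ end-extends
$a$, that $b\setminus a\subset A$, and that $B\subset A$.

Let $\langle S_\alpha:\alpha\le\kappa\rangle$ be the countable support
iteration in which every iterand is $\mathscr D*\dot{\mathscr J}$. We write
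$V_\alpha$ for the extension of $V$ by $S_\alpha$. Thus
$V_{\alpha+1}=V_\alpha[h_\alpha][C_\alpha]$, where $h_\alpha$ is the generic
function and $C_\alpha$ is the generic cub.
\end{definition}

\begin{lemma}\label{prep}
Assume GCH and $\cf(\kappa)>\aleph_1$. Then $S_\kappa$ and all of its tails
are countably closed, and $S_\kappa$ is $\aleph_2$-cc. There is a list
$\langle\sigma_\alpha:\alpha<\kappa\rangle\in V$ such that, whenever
$a\in V_\kappa$ is a subset of $\kappa$ of size at most $\aleph_1$, there are
$\kappa$ many $\alpha$ for which $\sigma_\alpha$ is an $S_\alpha$-name with
value $a$.
\end{lemma}

\begin{proof}
Countable closure is clear. By the usual closing off argument, the conditions
all of whose coordinates have the form $(\check h,(\check a,\dot A))$ are
dense. Among any $\aleph_2$ of them, CH and the $\Delta$-system lemma give two
that have the same $h$ and $a$ at each common coordinate. Intersecting the
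cubs gives a common extension. Since $\kappa^{\aleph_1}=\kappa$, induction
shows that each $S_\alpha$ has a dense subset of size at most $\kappa$. Hence
$\kappa$ many names of size at most $\aleph_1$ suffice for the sets $a$ in
question. Each of them is an $S_\alpha$-name for some $\alpha<\kappa$,
because $\cf(\kappa)>\aleph_1$. List each one $\kappa$ times.
\end{proof}

\begin{definition}
For a poset $P$, a set $E\subset P$ and $p\in P$, the \emph{trace}
$\tr_E(p)$ is the set of members of $E$ that are compatible with $p$. A set
$\Gamma\subset P$ \emph{controls} $E$ if for every $p\in P$ there is a
$d\in\Gamma$ with $\tr_E(d)\subset\tr_E(p)$. The poset $P$ is \emph{tame} if
it is ccc and every countable subset of $P$ is controlled by a countable set.
\end{definition}

Every element of the completion of a ccc poset is the join of countably many
conditions, so we may also allow $E$ to be a countable set of Boolean values.
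It follows that tameness depends only on the completion. It also follows, by
putting the complement of $p$ into $E$, that the part of a tame poset below a
condition $p$ is tame. The poset $\Fn(\omega_1,2)$ is tame. A tame poset with
underlying set $\omega_1$ remains tame in any $\omega_1$-preserving extension
in which it remains ccc, since countable subsets of $\omega_1$ are bounded.
The next two lemmas are presumably folklore.

\begin{lemma}\label{baire}
Let $P$ be tame, let $T$ be a countable poset, and let $\dot\Delta_n$
$(n\in\omega)$ be $P$-names for dense subsets of $T$. Below any $t\in T$
there is, in the ground model, a descending sequence which $P$ forces to meet
every $\dot\Delta_n$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a countable set controlling
$E=\{\bv{s\in\dot\Delta_n}:s\in T,\ n\in\omega\}$. For $d\in\Gamma$ and
$n\in\omega$, the set of $s$ such that $d$ is compatible with
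$\bv{s\in\dot\Delta_n}$ is dense in $T$. Take a descending sequence
$\langle t_k:k\in\omega\rangle$ below $t$ that meets these countably many
dense sets. Given $p$ and $n$, pick $d\in\Gamma$ with
$\tr_E(d)\subset\tr_E(p)$. For some $k$ the condition $d$, and therefore $p$,
is compatible with $\bv{t_k\in\dot\Delta_n}$.
\end{proof}

\begin{lemma}\label{iterate}
A finite support iteration of tame posets is tame.
\end{lemma}

\begin{proof}
The iteration is ccc, and we control traces by induction on its length.
Consider first $P*\dot Q$ and $E=\{(p_i,\dot q_i):i\in\omega\}$. Choose names
$\dot d_k$ such that $\{\dot d_k:k\in\omega\}$ is forced to control
$\{\dot q_i:i\in\omega\}$. Let $\Gamma\subset P$ be a countable set
controlling the set $E'$ of Boolean values
\[
 b_{i,k}=p_i\wedge\bv{\dot d_k\text{ is compatible with }\dot q_i}.
\]
Given $(p,\dot q)$, choose $k$ and $p'\le p$ forcing that the trace of
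$\dot d_k$ is contained in that of $\dot q$. Then choose $d\in\Gamma$ with
$\tr_{E'}(d)\subset\tr_{E'}(p')$. If $(d,\dot d_k)$ is compatible with
$(p_i,\dot q_i)$, then $d$ is compatible with $b_{i,k}$. So $p'$ is too, and
$(p,\dot q)$ is compatible with $(p_i,\dot q_i)$. Thus the conditions
$(d,\dot d_k)$ control $E$.

Now let the length be a limit ordinal $\lambda$, and let $E\subset P_\lambda$
be countable. If $\cf(\lambda)>\omega$, then $E\subset P_\beta$ for some
$\beta<\lambda$, and $\tr_E(p)=\tr_E(p\rs\beta)$ for all $p$. Otherwise take
$\langle\beta_n:n\in\omega\rangle$ cofinal in $\lambda$, and let
$\Gamma_n\subset P_{\beta_n}$ be a countable set controlling
$\{e\rs\beta_n:e\in E\}$. A condition in $P_{\beta_n}$ is compatible with $e$
exactly when it is compatible with $e\rs\beta_n$. Hence $\bigcup_n\Gamma_n$
controls $E$.
\end{proof}

\begin{definition}\label{memory}
An \emph{iteration with short memory} is a sequence
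$\langle I_\beta,\dot Q_\beta:\beta<\lambda\rangle$ with the following
properties. Here a set $I\subset\lambda$ is called \emph{saturated} if
$I_\beta\subset I$ for all $\beta\in I$.
\begin{enumerate}
\item $I_\beta$ is a saturated subset of $\beta$ of size at most $\aleph_1$.
\item $\dot Q_\beta$ is a $P_{I_\beta}$-name for a poset with underlying set
$\omega_1$.
\item For saturated $I$, the poset $P_I$ consists of the finite partial
functions from $I$ to $\omega_1$. We put $p\le q$ if $\dom p\supset\dom q$
and $p\rs I_\beta$ forces $p(\beta)\le_{\dot Q_\beta}q(\beta)$ for every
$\beta\in\dom q$.
\end{enumerate}
\end{definition}

If $I\subset J$ are saturated, $p\in P_J$, and $r\le p\rs I$ in $P_I$, then
$r\cup p\rs(J\setminus I)$ extends both $p$ and $r$. So $P_I$ is a complete
subposet of $P_J$. If $I$ is saturated, $\beta\notin I$ and
$I_\beta\subset I$, then $P_{I\cup\{\beta\}}$ is equivalent to
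$P_I*\dot Q_\beta$.

\begin{lemma}\label{quotient}
Suppose that $P_\lambda$ is ccc and that each $\dot Q_\beta$ is forced by
$P_{I_\beta}$ to be tame. Then, for every saturated $I\subset\lambda$, the
poset $P_I$ is tame and forces that $P_\lambda/\dot G_I$ is tame.
\end{lemma}

\begin{proof}
The saturated sets $I\cap\beta$ $(\beta\le\lambda)$ exhibit $P_I$ as a finite
support iteration of the $\dot Q_\beta$ with $\beta\in I$. The saturated sets
$I\cup\beta$ exhibit the quotient as a finite support iteration of the
$\dot Q_\beta$ with $\beta\notin I$. Every poset $P_J$ that occurs here is ccc,
being a complete subposet of $P_\lambda$. So each iterand is ccc, and hence
tame, in the model over which it is used. Apply Lemma \ref{iterate}.
\end{proof}

\section{Frames and tasks}

We first isolate what is left of a Moore-Mrowka space after it has been
reflected to size $\aleph_1$.

\begin{definition}
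A \emph{frame} is a pair $(\mathcal B,\mathcal U)$, where $\mathcal B$ is a
base of size at most $\aleph_1$ for a regular countably compact space $Y$
with underlying set $\omega_1$, and the following hold.
\begin{enumerate}
\item $Y\in\mathcal B$, and $\mathcal B$ is closed under finite unions and
intersections.
\item $\mathcal U$ is an ideal of the lattice $\mathcal B$ that covers $Y$,
and $Y\notin\mathcal U$.
\item If $B_n\subset Y$ is countable for each $n\in\omega$, then the subspace
$\bigcap_n\cl(B_n)$ has countable $\pi$-character.
\end{enumerate}
A subset of $Y$ is \emph{large} if it is contained in no member of
$\mathcal U$. The frame is \emph{tight} if every large set has a countable
large subset.
\end{definition}

We keep this terminology in $\omega_1$-preserving extensions, computing
closures from $\mathcal B$, although $Y$ may no longer be countably compact
there. Tightness says that every large set has a large bounded part, so it is
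absolute downwards.

\begin{definition}
A compact space $X$ \emph{realizes} the frame $(\mathcal B,\mathcal U)$ if,
after identifying $Y$ with a subset of $X$, we have
$\mathcal U=\{O\cap Y:O\in\mathcal O\}$ for a family $\mathcal O$ of open
subsets of $X$ such that $\mathcal O$ is closed under finite unions and the
closure of each member of $\mathcal O$ is contained in a member of
$\mathcal O$.
\end{definition}

\begin{lemma}\label{tight}
Let $X$ and $\mathcal O$ be as above, with $X$ of countable tightness. If
every countable subset of a set $B\subset X$ is contained in a member of
$\mathcal O$, then so is $B$. In particular the frame is tight.
\end{lemma}

\begin{proof}
Countable tightness gives $\cl_X(B)\subset\bigcup\mathcal O$. Now use
compactness.
\end{proof}

We need two classical results; see \cite{Juh}. By a theorem of
\v{S}apirovski\u{\i}, every subspace of a compact space of countable
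tightness has countable $\pi$-character. As a consequence of the
\v{C}ech--Posp\'{\i}\v{s}il theorem, every compact space of cardinality less
than $2^{\aleph_1}$ is sequentially compact.

\begin{lemma}\label{reflect}
Let $P$ be ccc and let $p\in P$ force that $\dot X$ is a Moore-Mrowka space.
Let $M\prec H(\chi)$ contain $P,p,\dot X$, with $|M|=\aleph_1$ and
$M^\omega\subset M$. Then there is a $(P\cap M)$-name which, for every
generic $G\subset P$ containing $p$, evaluates to a frame in $V[G\cap M]$
that is realized by $X$ in $V[G]$.
\end{lemma}

\begin{proof}
We may assume that the points of $X$ are ordinals and that its open sets are
indexed by ordinals, and we do not distinguish an open set from its index.
Since $P$ is ccc and $M^\omega\subset M$, the poset $P\cap M$ is a complete
subposet of $P$. The model $M[G]\prec H(\chi)^{V[G]}$ has the same ordinals
as $M$. Moreover, for a set $B$ of finite sequences of ordinals:
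\begin{enumerate}
\item[(a)] if $B\in M[G]$, then $B\cap M$ can be computed from $G\cap M$ and
a name for $B$ in $M$;
\item[(b)] if $B\subset M$ is a countable set in $V[G\cap M]$, then
$B\in M[G]$.
\end{enumerate}
By (a), the construction that follows takes place in $V[G\cap M]$ and depends
only on $G\cap M$.

If $X$ is sequentially compact, take $Z,z\in M[G]$ such that $Z\subset X$ is
sequentially closed and $z\in\cl_X(Z)\setminus Z$. Otherwise let $Z=X$. In
both cases $Z$ is countably compact. Let $Y=Z\cap M$, and let $\mathcal B$
consist of the sets $O\cap Y$ for open $O\in M[G]$. By elementarity,
$\mathcal B$ is a base for a regular topology on $Y$ and satisfies (1). By (b)
and elementarity, $Y$ is countably compact in $V[G\cap M]$, and
$\cl_Y(B)=\cl_X(B)\cap Y$ for all countable $B\subset Y$ in that model.

To check (3), let $K=\bigcap_n\cl_Y(B_n)$ and $y\in K$. By (b), the set
$K^*=Z\cap\bigcap_n\cl_X(B_n)$ is in $M[G]$, and $K=K^*\cap M$. By
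\v{S}apirovski\u{\i}'s theorem, $M[G]$ contains a sequence of open sets whose
traces form a local $\pi$-base at $y$ in $K^*$. Each of them meets $K$ by
elementarity, and the sequence is in $V[G\cap M]$ by (a).

Next we find in $V[G\cap M]$ a family $\mathcal O_0\subset M[G]$ of open sets
that covers $Y$ and has no finite subfamily covering $Y$. In the first case,
take all open $O\in M[G]$ with $z\notin\cl_X(O)$. In the second case it is
enough to see that $Y$ is not compact in $V[G\cap M]$. There is a sequence in
$M[G]$ with no subsequence converging in $X$, and it belongs to $V[G\cap M]$
by (a). If $Y$ were compact there, it would be sequentially compact, as
$|Y|\le\aleph_1$. A subsequence converging in $Y$ would lie in $M[G]$ by (b),
and so would converge in $X$ by elementarity. This is a contradiction.

Let $\mathcal O$ be the family of open $O\in M[G]$ such that $\cl_X(O)$ is
covered by finitely many members of $\mathcal O_0$, and let
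$\mathcal U=\{O\cap Y:O\in\mathcal O\}$. Then (2) holds, using regularity to
see that $\mathcal U$ covers $Y$. By normality and elementarity, the closure
of a member of $\mathcal O$ is contained in a member of $\mathcal O$. Finally
$Y$ is uncountable, being countably compact and not compact, so we may
identify it with $\omega_1$.
\end{proof}

\begin{definition}
A \emph{task} on a frame $(\mathcal B,\mathcal U)$ is a sequence
$\langle F_\delta,D_\delta,\mathcal W_\delta:\delta<\omega_1\rangle$ such
that:
\begin{enumerate}
\item[(T1)] $F_\delta,D_\delta\subset Y$, the set $D_\delta$ is countable and
nonempty, and $F_\delta\cup D_\delta\subset F_\eta\subset\cl(D_\eta)$
whenever $\eta<\delta$;
\item[(T2)] every member of $\mathcal U$ is disjoint from some $F_\delta$;
\item[(T3)] for $\delta>0$, $\mathcal W_\delta$ is a countable subfamily of
$\mathcal U$ all of whose members meet $D_\delta$, and every
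$U\in\mathcal B$ that meets $D_\delta$ contains $W\cap F_\eta$ for some
$W\in\mathcal W_\delta$ and $\eta<\delta$.
\end{enumerate}
A set $A\subset Y$ is \emph{cofinal} if it meets every $F_\delta$. The task
is \emph{alive} if every cofinal set has a countable subset whose closure
contains some $F_\delta$.
\end{definition}

Properties (T1)--(T3) persist in $\omega_1$-preserving extensions, but a
task need not stay alive. By (T1), a member of $\mathcal B$ that meets
$D_\delta$ meets $D_\eta$ for every $\eta<\delta$. By (T1) and (T2), if $A$
is cofinal then $A\cap F_\eta$ is large for every $\eta$.

We now describe how to build a task on a tight frame from a sequence
$\langle Z_\delta:\delta<\omega_1\rangle$ of countable subsets of $Y$, which
we call \emph{guesses}. Enumerate $\mathcal U$ as
$\{U_\delta:\delta<\omega_1\}$. Countable compactness gives the following.
\begin{enumerate}
\item[$(*)$] The intersection of a countable decreasing chain of large closed
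sets is large.
\end{enumerate}
Indeed, for each $U\in\mathcal U$, removing $U$ leaves a chain of nonempty
closed sets.

Suppose that the $F_\eta$ for $\eta<\delta$ have been defined, that they
decrease, and that each is the closure of a countable large set. Let
$K_\delta=\bigcap_{\eta<\delta}F_\eta$, with $K_0=Y$. This set is large by
$(*)$. Say that the guess $Z_\delta$ \emph{succeeds} if
$\cl(Z_\delta)\cap K_\delta$ is large. Let $L_\delta$ be
$\cl(Z_\delta)\cap K_\delta$ if the guess succeeds, and $K_\delta$ if it does
not. The closed set $L_\delta\setminus U_\delta$ is large, so it has a
countable large subset $B_\delta$. Put $F_\delta=\cl(B_\delta)$. Note that
\begin{equation}\label{success}
 F_\delta\subset\cl(Z_\delta)\quad\text{whenever $Z_\delta$ succeeds.}
\end{equation}

Let $D_0=B_0$ and $\mathcal W_0=\emptyset$. Suppose $\delta>0$. By (3) and
regularity, for each $y\in K_\delta$ there is a countable family
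$\mathcal W(y)\subset\mathcal U$ of sets meeting $K_\delta$ such that every
neighborhood of $y$ contains $\cl(W)\cap K_\delta$ for some
$W\in\mathcal W(y)$. Closing off in $\omega$ steps, we obtain a countable set
$D_\delta$ with $B_\delta\subset D_\delta\subset K_\delta$ that meets every
member of $\mathcal W_\delta=\bigcup\{\mathcal W(y):y\in D_\delta\}$.

Properties (T1) and (T2) are clear. For (T3), suppose that
$\cl(W)\cap K_\delta\subset U$. The closed sets
$(\cl(W)\cap F_\eta)\setminus U$, for $\eta<\delta$, decrease to the empty
set, so one of them is empty by countable compactness.

The next lemma says that generic guesses produce a task which is alive in a
model that may be far larger than the model containing the frame.

\begin{lemma}\label{guess}
Assume CH. Let $P_0$ be a tame complete subposet of $P$ with
$|P_0|\le\aleph_1$, and suppose $P_0$ forces that $P/\dot G_0$ is tame.
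Suppose we are given a $P_0$-name for a frame which $\mathscr D\times P$
forces to be tight. Then there is a $(\mathscr D\times P_0)$-name for a task
on this frame which $\mathscr D\times P$ forces to be alive.
\end{lemma}

\begin{proof}
There are $\aleph_1$ countable $P_0$-names, so we may regard the conditions
of $\mathscr D$ as functions from countable ordinals into the set of these
names. Let $Z_\delta$ be the value under $G_0$ of the $\delta$-th term of the
generic function. The frame is tight in $V[G_0]$, and every proper initial
segment of the sequence of guesses lies in $V[G_0]$. We may therefore carry
out each step of the above construction in $V[G_0]$, making all choices by a
fixed well-ordering in that model. For $h\in\mathscr D$ and $\delta\in\dom h$,
step $\delta$ is determined by $h$ and $G_0$.

Let $\dot A$ be a $(\mathscr D\times P)$-name for a cofinal set. Call
$(h,\tau)$ a \emph{good pair} if $h\in\mathscr D$, $\dom h$ is a limit
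ordinal, $\tau$ is a countable $P$-name, and $(h,1)$ forces that
$\tau\subset\dot A$ and that $\tau\cap F_\eta$ is large for all
$\eta<\dom h$.

Every $h_0\in\mathscr D$ has an extension that belongs to a good pair. To see
this, use tightness to choose recursively a proper extension $h_{n+1}$ of
$h_n$ and a countable $P$-name $\tau_n$ such that $(h_{n+1},1)$ forces
$\tau_n$ to be a large subset of $\dot A\cap F_{\dom h_n}$. Then
$(\bigcup_nh_n,\bigcup_n\tau_n)$ is good.

Fix $h_0\in\mathscr D$ and a countable $N\prec H(\chi)$ containing $h_0$ and
all the objects above. Let $\delta=N\cap\omega_1$. We will find
$h^*\le h_0$ such that $(h^*,1)$ forces $F_\delta\subset\cl(\dot A\cap\delta)$,
and this will prove the lemma.

Work for the moment in $V[G_0]$, and let $R=P/G_0$. For a countable $P$-name
$\tau$ and $r\in R$, let
\[
 \tau(r)=\{y:(y,e)\in\tau\text{ for some }e\in R
 \text{ that is compatible with $r$ in }R\}.
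\]
This is a countable set in $V[G_0]$, and $r$ forces $\tau\subset\tau(r)$. If
$(h,\tau)$ is good and $\gamma=\dom h$, it follows that
$\tau(r)\cap F_\eta$ is large for all $\eta<\gamma$. By $(*)$, the set
$\cl(\tau(r))\cap K_\gamma$ is large. So $\tau(r)$ would succeed as the guess
at step $\gamma$.

Let $\Gamma\subset R$ be a countable set controlling $E=N\cap R$. For
$d\in\Gamma$, let $\Delta_d$ be the set of $h\in N\cap\mathscr D$ for which
there are $\gamma\in\dom h$ and $\tau\in N$ such that $(h\rs\gamma,\tau)$ is
good, and the guess $Z_\gamma$ given by $h$ succeeds and is contained in
$\tau(d)$.

\begin{claim}
Each $\Delta_d$ is dense in $N\cap\mathscr D$.
\end{claim}

\begin{proof}[Proof of Claim]
Any member of $N\cap\mathscr D$ has an extension $h$ that belongs to a good
pair $(h,\tau)\in N$. Let $E'$ be the set of conditions of $R$ occurring in
$\tau$. This is a countable set in $N[G_0]$, so by elementarity it is
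controlled by a countable subset of $N[G_0]$. Thus, although $d$ need not be
in $N[G_0]$, there is a $d'\in N[G_0]\cap R$ with
$\tr_{E'}(d')\subset\tr_{E'}(d)$. Then $\tau(d')\subset\tau(d)$. The set
$\tau(d')$ is in $N[G_0]$, so it is the value of a countable $P_0$-name in
$N$. Appending this name to $h$ gives a member of $\Delta_d$.
\end{proof}

Return to $V$. By Lemma \ref{baire}, applied to $P_0$, there is a descending
sequence in $N\cap\mathscr D$ below $h_0$ which is forced to meet $\Delta_d$
for every $d\in\Gamma$. Let $h^*$ be its union.

Suppose that $h^*$ is not as required. Then, in some $V[G_0]$, there are
$U\in\mathcal B$, $h\le h^*$ and $r\in R$ such that $(h,r)$ forces that $U$
meets $F_\delta$ and misses $\dot A\cap\delta$. Choose $d\in\Gamma$ with
$\tr_E(d)\subset\tr_E(r)$. Let $\gamma<\delta$ and $\tau\in N$ witness that an
initial segment of $h^*$ is in $\Delta_d$. Since $\tau\subset N$, we have
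\[
 Z_\gamma\subset\tau(d)\subset\tau(r)\subset\delta .
\]
If $y\in\tau(r)$, then some extension of $(h,r)$ forces $y\in\dot A$, and so
$y\notin U$. Hence $U$ misses $Z_\gamma$. By \eqref{success}, $U$ misses
$F_\gamma$, which contains $F_\delta$. This is a contradiction.
\end{proof}

\section{Forcing a free sequence}

Fix a task on a frame $(\mathcal B,\mathcal U)$ and a cub
$C\subset\omega_1\setminus\{0\}$. Only the properties that persist in
extensions are used in this section. In particular, $Y$ is not assumed to be
countably compact.

\begin{definition}
The poset $Q(C)$ consists of the finite functions $q$ such that
\begin{enumerate}
\item $\dom q\subset C$,
\item for $\delta\in\dom q$, $q(\delta)$ is a member of $\mathcal U$ that
meets $D_\delta$,
\item $q(\delta)\subset q(\delta')$ whenever $\delta<\delta'$ are in $\dom q$.
\end{enumerate}
We put $q'\le q$ if $\dom q'\supset\dom q$ and $q'(\delta)\subset q(\delta)$
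for all $\delta\in\dom q$.
\end{definition}

For any $\delta<\omega_1$, let $q[\delta]$ be the value of $q$ at
$\min(\dom q\setminus\delta)$, and let $q[\delta]=Y$ if $\dom q\subset\delta$.
The sets $q[\delta]$ increase with $\delta$, and $q[\delta]$ meets
$D_\delta$. Two conditions $q$ and $r$ are compatible if and only if
\begin{equation}\label{compatible}
 q[\delta]\cap r[\delta]\cap D_\delta\ne\emptyset
 \quad\text{for all }\delta\in\dom q\cup\dom r .
\end{equation}
Indeed, if \eqref{compatible} holds, then
$\delta\mapsto q[\delta]\cap r[\delta]$ defines a common extension on
$\dom q\cup\dom r$. Conversely, any common extension $s$ has
$s(\delta)\subset q[\delta]\cap r[\delta]$.

Each $\delta\in C$ can be added to the domain of any $q$. If
$\dom q\not\subset\delta$, use the value $q[\delta]$. Otherwise use the union
of a member of $\mathcal W_\delta$ with all the values of $q$.

\begin{lemma}\label{free}
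Suppose that $H\subset Q(C)$ is a filter such that the domains of its members
cover $C$. Then no compact space of countable tightness realizes the frame.
\end{lemma}

\begin{proof}
Let $X$ be a compact space realizing the frame by means of $\mathcal O$. For
$\delta\in C$, the sets $q(\delta)\cap D_\delta$, where $q\in H$ and
$\delta\in\dom q$, form a filter base. Choose $x_\delta\in X$ in the closure
of all of them. By (T1) and (T2), each $O\in\mathcal O$ misses $D_\delta$,
and hence omits $x_\delta$, for all large enough $\delta$. So
$\{x_\delta:\delta\in C\}$ is contained in no member of $\mathcal O$.

Given $\gamma\in C$, take $q\in H$ with $\gamma\in\dom q$, and take
$O\in\mathcal O$ with $q(\gamma)=O\cap Y$. For $\delta\in C\cap\gamma$ there
is a $q'\le q$ in $H$ with $\delta\in\dom q'$, and then
$q'(\delta)\subset O$. Thus $\{x_\delta:\delta\in C\cap\gamma\}$ is contained
in $\cl_X(O)$, and so in a member of $\mathcal O$. By Lemma \ref{tight}, $X$
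does not have countable tightness.
\end{proof}

\begin{lemma}\label{traces}
Every countable subset of $Q(C)$ is controlled by a countable set.
\end{lemma}

\begin{proof}
Fix $\gamma\in C$. Let $\Gamma$ be the countable set of conditions whose
domain is contained in $\gamma+1$ and whose values are finite unions of
members of $\bigcup_{\delta\le\gamma}\mathcal W_\delta$. We show that
$\Gamma$ controls the set of all conditions with domain contained in
$\gamma$.

Given $q$, we define $\gamma=\delta_0>\delta_1>\dots>\delta_k$ in $C$ as
follows. Once $\delta_i$ is known, use (T3) to choose
$W_i\in\mathcal W_{\delta_i}$ and $\eta_i<\delta_i$ with
\[
 W_i\cap F_{\eta_i}\subset q[\delta_i].
\]
By increasing $\eta_i$ we may assume that $\dom q$ misses the open interval
$(\eta_i,\delta_i)$. If $C\cap(\eta_i+1)$ is empty, stop. Otherwise let
$\delta_{i+1}$ be its maximum. The intervals $(\eta_i,\delta_i]$ cover
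$C\cap(\gamma+1)$, and so
$\dom q\cap(\gamma+1)\subset\{\delta_0,\dots,\delta_k\}$.

Define $d\in\Gamma$ on $\{\delta_0,\dots,\delta_k\}$ by
$d(\delta_i)=\bigcup_{j\ge i}W_j$. Let
$\varepsilon\in C\cap(\eta_i,\delta_i]$. Then $d[\varepsilon]=d(\delta_i)$
and $q[\varepsilon]=q[\delta_i]$. For $j\ge i$ we have
$D_\varepsilon\subset F_{\eta_j}$, and therefore
$W_j\cap D_\varepsilon\subset q[\delta_j]\subset q[\delta_i]$. This shows that
\[
 d[\varepsilon]\cap D_\varepsilon\subset q[\varepsilon]
 \quad\text{for all }\varepsilon\in C\cap(\gamma+1).
\]
Now suppose that $\dom r\subset\gamma$ and $r$ is compatible with $d$. The
last display verifies \eqref{compatible} for $q$ and $r$ at the ordinals up to
$\gamma$. Above $\gamma$ we have $r[\varepsilon]=Y$. Hence $r$ is compatible
with $q$.
\end{proof}

\begin{lemma}\label{ccc}
Let $P$ be tame, and suppose we are given a $P$-name for a task which $P$
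forces to be alive. Let $\dot C$ name the cub added by $\mathscr J$. Then
$\mathscr J\times P$ forces that $Q(\dot C)$ is ccc.
\end{lemma}

\begin{proof}
An \emph{$n$-chain} is a sequence
$\langle(\delta_1,y_1),\dots,(\delta_n,y_n)\rangle$ with
$\delta_1<\dots<\delta_n$ and $y_i\in D_{\delta_i}$. The $\delta_i$ are its
\emph{levels} and the $y_i$ are its \emph{points}. Only countably many chains
have all their levels below a given countable ordinal.

\begin{claim}\label{chains}
The poset $\mathscr J\times P$ forces the following. Let $n\ge1$, and let
$\mathcal A$ be a family of $n$-chains with levels in $C$ whose first levels
are unbounded in $\omega_1$. Then there is a $\delta$ such that every
$U\in\mathcal B$ meeting $D_\delta$ contains all the points of some member of
$\mathcal A$ whose levels are below $\delta$.
\end{claim}

\begin{proof}[Proof of Claim]
Fix $n$, a name $\dot{\mathcal A}$ forced to be such a family, and
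$j_0\in\mathscr J$. Let $N\prec H(\chi)$ be countable and contain all these
objects, and let $\delta=N\cap\omega_1$.

Work in an extension $V[G]$ by $P$, where $\mathscr J$ still denotes the
ground model poset. For $W\in\mathcal W_\delta$ and $\eta<\delta$, let
$\Delta(W,\eta)$ be the set of $j\in N\cap\mathscr J$ that force into
$\dot{\mathcal A}$ some chain whose levels are in $(\eta,\delta)$ and whose
points are in $W$. We show that this set is dense in $N\cap\mathscr J$.

Fix $j=(a,A)\in N\cap\mathscr J$. Let $T_n$ be the set of $n$-chains that some
extension of $j$ forces into $\dot{\mathcal A}$. For $i<n$, let $T_i$ be the
set of $i$-chains $s$ such that, for unboundedly many $\varepsilon$, there is
a $y$ with $s^\frown(\varepsilon,y)\in T_{i+1}$. The sequence
$\langle T_i:i\le n\rangle$ belongs to $N[G]$.

We check that the empty chain is in $T_0$. For an $i$-chain $s\notin T_i$
with $i<n$, let $b(s)<\omega_1$ bound the ordinals $\varepsilon$ for which
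some $s^\frown(\varepsilon,y)$ is in $T_{i+1}$. Since $P$ is ccc, there is a
cub $C'\in V$ such that each $\varepsilon\in C'$ exceeds $b(s)$ for all such
$s$ with levels below $\varepsilon$. The condition $(a,A\cap C')$ forces that
a tail of $\dot C$ is contained in $C'$. So there is a $t\in T_n$ all of whose
levels are in $C'$. By the choice of $C'$ and downward induction on $i$, the
initial segment of $t$ of length $i$ is in $T_i$. The case $i=0$ is what we
wanted.

Next we choose, one term at a time, a member of $T_n\cap N$ with levels above
$\eta$ and points in $W$. Suppose $s\in T_i\cap N$ has been chosen and $i<n$.
The set
\[
 A_s=\{y: s^\frown(\varepsilon,y)\in T_{i+1}
 \text{ for some }\varepsilon>\eta\}
\]
is cofinal and belongs to $N[G]$. As the task is alive, elementarity gives a
$\xi<\delta$ with $F_\xi\subset\cl(A_s\cap\delta)$. The set $W$ meets
$D_\delta\subset F_\xi$, so there is a $y\in W\cap A_s\cap\delta$. By
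elementarity a corresponding $\varepsilon>\eta$ can be found below $\delta$,
and we append $(\varepsilon,y)$ to $s$. After $n$ steps we have the desired
chain. By elementarity again, an extension of $j$ forcing it into
$\dot{\mathcal A}$ can be found in $N[G]\cap\mathscr J=N\cap\mathscr J$. This
proves density.

There are only countably many sets $\Delta(W,\eta)$. By Lemma \ref{baire},
there is in $V$ a descending sequence in $N\cap\mathscr J$ below $j_0$ which
is forced to meet all of them. Let $j^*$ be a lower bound. Then $(j^*,1)$
forces that $\delta$ is as required. Indeed, if $U\in\mathcal B$ meets
$D_\delta$, then $U\supset W\cap F_\eta$ for some $W\in\mathcal W_\delta$ and
$\eta<\delta$, and the points of a chain with levels above $\eta$ lie in
$F_\eta$.
\end{proof}

Now work in the extension by $\mathscr J\times P$, and let
$\{q_\alpha:\alpha<\omega_1\}\subset Q(C)$. For $\varepsilon\in\dom q_\alpha$
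choose $y_\alpha(\varepsilon)\in q_\alpha(\varepsilon)\cap D_\varepsilon$.
After thinning out, the domains form a $\Delta$-system with root $\rho$, the
functions $y_\alpha$ agree on $\rho$, and the sets
$\dom q_\alpha\setminus\rho$ lie above $\rho$ and have the same size $n$. If
$n=0$, any two of the conditions satisfy \eqref{compatible}.

Otherwise apply Claim \ref{chains} to the chains obtained by restricting the
$y_\alpha$ to $\dom q_\alpha\setminus\rho$, and let $\delta$ be the resulting
ordinal. Choose $\beta$ such that $\dom q_\beta\setminus\rho$ lies above
$\delta$, and let $U$ be the value of $q_\beta$ at the least element of that
set. Then $U$ meets $D_\delta$. So there is an $\alpha$ with
$\dom q_\alpha\subset\delta$ such that $y_\alpha(\varepsilon)\in U$ for all
$\varepsilon\in\dom q_\alpha\setminus\rho$. At each such $\varepsilon$ we have
$q_\beta[\varepsilon]=U$. Thus \eqref{compatible} holds for $q_\alpha$ and
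$q_\beta$, as witnessed by $y_\alpha$ on $\dom q_\alpha$ and by $y_\beta$ on
$\dom q_\beta\setminus\rho$.
\end{proof}

\section{The final model}

\begin{theorem}\label{main}
Assume GCH, and let $\kappa$ be a cardinal of cofinality greater than
$\aleph_1$. There is a cardinal preserving forcing extension in which
$\mathfrak c=\kappa$ and every compact Hausdorff space of countable tightness
is sequential.
\end{theorem}

\begin{proof}
We force with $S_\kappa$ and then with an iteration with short memory
$\langle I_\alpha,\dot Q_\alpha:\alpha<\kappa\rangle$, which we define by
recursion. The inductive hypotheses are that the first $\alpha$ terms of this
sequence belong to $V_\alpha$, that $P_\alpha$ is ccc there, and that each
$\dot Q_\beta$ with $\beta<\alpha$ is forced by $P_{I_\beta}$ to be tame.
These properties persist in the later models $V_{\alpha'}$, since the tails of
$S_\kappa$ are countably closed. All choices are made by means of a
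well-ordering of names in $V$, so the hypotheses hold at limit stages. Note
that CH holds in every $V_\alpha$.

Consider triples $(I,p,\dot{\mathfrak F})$ where $I\subset\kappa$ has size at
most $\aleph_1$, $p$ is a finite partial function from $I$ to $\omega_1$, and
$\dot{\mathfrak F}$ is a set of pairs consisting of a countable ordinal and
such a function. When $I$ is saturated, $\dot{\mathfrak F}$ is a $P_I$-name
for a subset of $\omega_1$, and such a subset can code a frame. Each triple
is coded, in a way fixed in $V$, by a subset of $\kappa$ of size at most
$\aleph_1$. Let $\langle\sigma_\alpha:\alpha<\kappa\rangle$ be the list from
Lemma \ref{prep}. Call the stage $\alpha$ \emph{active} if $\sigma_\alpha$ is
an $S_\alpha$-name whose value codes a triple $(I,p,\dot{\mathfrak F})$ such
that, in $V_\alpha$,
\begin{enumerate}
\item $I$ is a saturated subset of $\alpha$,
\item $p$ forces in $P_I$ that $\dot{\mathfrak F}$ is a frame,
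\item $(1,p)$ forces in $\mathscr D\times P_\alpha$ that $\dot{\mathfrak F}$
is tight.
\end{enumerate}
If $\alpha$ is not active, let $I_\alpha=\emptyset$ and let $\dot Q_\alpha$
be a copy of $\Fn(\omega_1,2)$.

Suppose $\alpha$ is active. By Lemma \ref{quotient}, we may apply Lemma
\ref{guess} in $V_\alpha$ to the parts of $P_I$ and $P_\alpha$ below $p$. This
gives, in $V_\alpha[h_\alpha]$, a $P_I$-name for a task on
$\dot{\mathfrak F}$ which $p$ forces in $P_\alpha$ to be alive. The poset
$P_\alpha$ is tame in $V_\alpha[h_\alpha]$. So by Lemma \ref{ccc}, in
$V_{\alpha+1}$ the condition $p$ forces in $P_\alpha$ that $Q(C_\alpha)$ is
ccc. Let $I_\alpha=I$. Let $\dot Q_\alpha$ be a $P_I$-name for a copy on
$\omega_1$ of $Q(C_\alpha)$ if $p$ is in the generic filter, and of
$\Fn(\omega_1,2)$ if it is not. Then $P_{\alpha+1}$ is ccc, and
$\dot Q_\alpha$ is forced by $P_I$ to be tame by Lemma \ref{traces}. This
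completes the recursion.

The poset $S_\kappa*\dot P_\kappa$ preserves cardinals. In $V_\kappa$ the
poset $P_\kappa$ is ccc and has size $\kappa=\kappa^{\aleph_0}$, and $\kappa$
many stages are inactive. So it forces $\mathfrak c=\kappa$.

Suppose that, in $V_\kappa$, some $p\in P_\kappa$ forces that $\dot X$ is a
Moore-Mrowka space. By CH there is an $M\prec H(\chi)$ of size $\aleph_1$,
closed under countable sequences, that contains $p$, $\dot X$ and the
iteration. Then $I=M\cap\kappa$ is saturated and $P_\kappa\cap M=P_I$. Let
$\dot{\mathfrak F}$ be the $P_I$-name given by Lemma \ref{reflect}. By Lemma
\ref{tight}, $p$ forces in $P_\kappa$ that $\dot{\mathfrak F}$ is tight.
Choose $\alpha>\sup I$ such that $\sigma_\alpha$ is an $S_\alpha$-name whose
value codes $(I,p,\dot{\mathfrak F})$.

We check that $\alpha$ is active. The extensions of $V_\alpha$ and of
$V_\kappa$ by $P_I$ have the same countable sets of ordinals, so being a frame
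is absolute between them. This gives (2). Tightness is absolute downwards, so
in $V_\alpha[h_\alpha]$ the condition $p$ forces in $P_\alpha$ that
$\dot{\mathfrak F}$ is tight. The parameters of this statement are in
$V_\alpha$ and $\mathscr D$ is weakly homogeneous, which gives (3).

Let $G\subset P_\kappa$ be generic over $V_\kappa$ with $p\in G$. Coordinate
$\alpha$ adds a generic filter for the poset $Q(C_\alpha)$ associated with a
task on $\mathfrak F$. By Lemma \ref{free}, no compact space of countable
tightness realizes $\mathfrak F$ in $V_\kappa[G]$. But $X$ does, and this
contradiction proves the theorem.
\end{proof}

\begin{corollary}
In the model of Theorem \ref{main}, every separable compact space of
countable tightness has cardinality at most $\mathfrak c$, and every locally
compact, countably compact, hereditarily separable space is compact.
\end{corollary}

\begin{proof}
The first statement holds for all separable sequential Hausdorff spaces. A
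counterexample to the second would be sequentially closed, but not closed, in
its one-point compactification, which has countable tightness.
\end{proof}

\begin{remark}
The poset $P_\kappa$ is tame, so Lemma \ref{baire} with $T=\omega^{<\omega}$
shows that $\omega^\omega\cap V_\kappa$ remains unbounded. Thus
$\mathfrak b=\aleph_1$ in our model, and by a theorem of Todorcevic
\cite{Tod89} there is an S-space. The same reasoning applies to any tame
extension of a model of CH, so S-spaces cannot be removed by adding further
tame iterands.
\end{remark}

In a different model, the S-space theorem of \cite{DS} holds for the same
values of the continuum. This is a simple reflection argument.

\begin{proposition}\label{singular}
Assume GCH and $\mu=\cf(\kappa)>\aleph_1$. There is a cardinal preserving
extension in which $\mathfrak c=\kappa$, $\mathrm{MA}_\lambda$ holds for all
$\lambda<\mu$, and there are no S-spaces.
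\end{proposition}

\begin{proof}
By \cite[Lemma 2.14 and Theorem 4.3]{DS} there is a cardinal preserving
$\aleph_2$-cc poset $R$ forcing Martin's Axiom, $\mathfrak c=\kappa^+$, and
that there are no S-spaces. Take $M\prec H(\chi)$ of size $\kappa$ with
$\kappa\cup\{R\}\subset M$ and $M^{<\mu}\subset M$. Then $R\cap M$ is a
complete subposet of $R$. If $G\subset R$ is generic, then $V[G\cap M]$ and
$M[G]$ have the same bounded subsets of $\mu$, and so
$H(\mu)^{V[G\cap M]}\prec H(\mu)^{V[G]}$. Each $\mathrm{MA}_\lambda$ with
$\lambda<\mu$ is a statement about $H(\mu)$. So is the nonexistence of
S-spaces, since if there is an S-space then there is one of cardinality and
weight $\aleph_1$. Finally $V[G\cap M]$ satisfies $\mathfrak c=\kappa$,
because $M$ contains names for $\kappa$ distinct reals and
$|R\cap M|^{\aleph_1}=\kappa$.
\end{proof}

We leave two questions open.

\begin{question}
Is it consistent with $\mathfrak c>\aleph_2$ that there are neither S-spaces
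nor Moore-Mrowka spaces? Can Martin's Axiom hold as well?
\end{question}

\begin{question}
Is it consistent that there are no Moore-Mrowka spaces and that $\mathfrak c$
is singular of cofinality $\aleph_1$?
\end{question}

\end{document}
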